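\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{ohno}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bk}{\mathbf{k}}
\allowdisplaybreaks
\begin{document}
\title{Ohno's relation for parametrized multiple series
by reversing the order of integration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Igarashi's parametrized generalization of Ohno's
relation for multiple zeta values. The generating functions of the two sides
are one multiple integral, evaluated in two opposite orders. The evaluation
needs only the binomial series, an elementary beta integral and one
differentiation.
\end{abstract}
\noindent\textbf{Keywords}: Parametrized multiple series; Ohno's relation;
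Iterated integral

\section{Introduction}
A tuple $\bk=(k_1,\ldots,k_n)$ of positive integers with $k_n\ge2$ is an
\emph{admissible index}, and $k=k_1+\cdots+k_n$ is its \emph{weight}. To such an
index belongs the multiple zeta value (MZV)
\[
\zeta(\bk):=\sum_{0<m_1<\cdots<m_n}\frac{1}{m_1^{k_1}\cdots m_n^{k_n}}.
\]
Writing $\{a\}^j$ for $j$ copies of $a$, we encode $\bk$ by its \emph{word}
\[
(e_1,\ldots,e_k):=(1,\{0\}^{k_1-1},\ldots,1,\{0\}^{k_n-1}),
\]
in which $e_1=1$ and $e_k=0$. The \emph{dual index}
$\bk'=(k'_1,\ldots,k'_{n'})$ is the admissible index with the word
$(1-e_k,\ldots,1-e_1)$. Equivalently, the dual of
$(\{1\}^{a_1},b_1+2,\ldots,\{1\}^{a_s},b_s+2)$ is
$(\{1\}^{b_s},a_s+2,\ldots,\{1\}^{b_1},a_1+2)$.

\begin{ohno}[Ohno \cite{O}]
For every admissible index $\bk$ and every integer $l\ge0$,
\[
\sum_{\substack{l_1+\cdots+l_n=l\\ l_i\ge0}}\zeta(k_1+l_1,\ldots,k_n+l_n)
=\sum_{\substack{l_1+\cdots+l_{n'}=l\\ l_i\ge0}}
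\zeta(k'_1+l_1,\ldots,k'_{n'}+l_{n'}).
\]
\end{ohno}
Several other proofs of Theorem A have been found. Ulanskii \cite{U} used a
nonlinear change of variables (see also \cite{KO}), and Seki and Yamamoto
\cite{SY} used connected sums. Hirose and Sato \cite{HS} obtained it from the
translation invariance of their iterated beta integrals.

Let $(a)_m=a(a+1)\cdots(a+m-1)$ and $(a)_0=1$. For $\mathrm{Re}\,\alpha>0$,
Igarashi \cite{I} considered the series
\[
Z(\bk;\alpha):=\sum_{0\le m_1<\cdots<m_n}
\frac{(\alpha)_{m_1}}{m_1!}\,\frac{m_n!}{(\alpha)_{m_n}}
\prod_{i=1}^n\frac{1}{(m_i+\alpha)^{k_i}}
\]
and the sums
\[
S_l(\bk;\alpha):=\sum_{\substack{l_1+\cdots+l_n=l\\ l_i\ge0}}
Z(k_1+l_1,\ldots,k_n+l_n;\alpha).
\]
His main theorem is the following. Its case $\alpha=1$ is Theorem A.

\begin{theorem}[Igarashi {\cite[Theorem 1.1]{I}}]\label{main}
For every admissible index $\bk$, every integer $l\ge0$ and every
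$\alpha\in\mathbb{C}$ with $\mathrm{Re}\,\alpha>0$, we have
\[
S_l(\bk;\alpha)=S_l(\bk';\alpha).
\]
\end{theorem}

Igarashi, following a method of Ochiai, proves a duality for a two-parameter
series and expands it in each parameter. This gives a triangular system of
relations, which he solves by induction on $l$. Hirose, Murahara and Onozuka
\cite{HMO} extended the linear part of Kawashima's relation, which contains
Ohno's relation, to $Z(\bk;\alpha)$. The simplest earlier proof of Theorem
\ref{main} known to us is that of Murahara and Onozuka \cite{MO}. They join two
multiple series by a quotient of gamma functions and move the index from one
series to the other. The first and last moves use Gauss's summation theorem for
${}_2F_1(1)$, and the others use a telescoping sum of gamma quotients.

Our proof starts from a single positive integral over $0<t_1<\cdots<t_k<1$.
Integration in the order $t_1,\ldots,t_k$ gives $\sum_lS_l(\bk;\alpha)x^l$, and
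integration in the order $t_k,\ldots,t_1$ gives $\sum_lS_l(\bk';\alpha)x^l$. No
triangular system or connected sum occurs, and we need neither Gauss's theorem,
nor the gamma function, nor Stirling's formula. The convergence of the series
also follows from the integral.

The ingredients have the following sources. The generating function is the one
used in \cite{MO}, and for $\alpha=1$ in \cite{SY}. At $x=0$ our integral is
Igarashi's \cite[Proposition 2.2]{I}, and expanding it from both ends amounts to
the usual proof of duality \cite{Z}. For $\alpha=1$, the Ohno sums were already
expressed through ratios of integration variables in \cite{U,KO}, and integrands
of beta type are studied in general in \cite{HS}. Our observation is that the
expansion from the opposite end gives the dual generating function directly,
also for $x\ne0$.

In Section 2 we show that the integral converges (Proposition \ref{conv}),
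evaluate it in the two orders (Propositions \ref{left} and \ref{right}), and
deduce Theorem \ref{main}. No result of the papers cited above is used. A final
remark relates the proof to \cite{MO}.

\section{Proof of Theorem \ref{main} and a comparison with connected sums}
Let $0<x<\alpha$ be real numbers and put $\beta:=\alpha-x$, so that
$0<\beta<\alpha$. For an admissible index $\bk$ with word $(e_1,\ldots,e_k)$,
define
\begin{align*}
F(\bk)&:=\sum_{0\le m_1<\cdots<m_n}
\frac{(\alpha)_{m_1}}{m_1!}\,\frac{m_n!}{(\alpha)_{m_n}}
\prod_{i=1}^n\frac{1}{(m_i+\beta)(m_i+\alpha)^{k_i-1}},\\
I(\bk)&:=\int\limits_{0<t_1<\cdots<t_k<1}
\frac{t_1^{\beta-1}}{(1-t_1)^{\alpha}}
\Biggl(\prod_{i=2}^{k-1}K_{e_i}(t_i,t_{i+1})\Biggr)
\frac{(1-t_k)^{\alpha-1}}{t_k^{\beta}}\,dt_1\cdots dt_k,
\end{align*}
where
\[
K_0(s,t):=\frac1s\Bigl(\frac st\Bigr)^{x},\qquad K_1(s,t):=\frac1{1-s}
\qquad(0<s<t<1).
\]
All terms and integrands are positive, so Tonelli's theorem allows us to sum and
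integrate in any order. We use the elementary formulas
\begin{equation}\label{basic}
\frac1{(1-t)^{a}}=\sum_{m\ge0}\frac{(a)_m}{m!}\,t^m,\qquad
\int_0^1t^m(1-t)^{a-1}\,dt=\frac{m!}{(a)_{m+1}}\qquad(a>0).
\end{equation}

\begin{proposition}\label{conv}
The integral $I(\bk)$ is finite.
\end{proposition}
\begin{proof}
Put $\delta=\min(\beta,1)$ and $p_i=t_i(1-t_i)$. On the domain of integration,
\[
\Bigl(\frac{t_1}{t_k}\Bigr)^{\beta}\le\frac{t_1^\delta}{t_k},\qquad
\Bigl(\frac{1-t_k}{1-t_1}\Bigr)^{\alpha}\le\frac{(1-t_k)^\delta}{1-t_1},\qquad
K_{e_i}(t_i,t_{i+1})\le\frac1{p_i}.
\]
So the integrand is at most $(t_1(1-t_k))^\delta/(p_1\cdots p_k)$. Since
$t_1(1-t_k)\le p_i$ for every $i$, this is at most
$(p_1\cdots p_k)^{\delta/k-1}$, which is integrable on $(0,1)^k$.
\end{proof}

We first integrate from the left.

\begin{proposition}\label{left}
We have $I(\bk)=F(\bk)$.
\end{proposition}
\begin{proof}
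Put $u_m(t)=t^{m+\beta}$ for $m\ge0$. By \eqref{basic} and termwise integration,
\begin{subequations}\label{L}
\begin{align}
\int_0^t\frac{s^{\beta-1}}{(1-s)^\alpha}\,ds
&=\sum_{m\ge0}\frac{(\alpha)_m}{m!}\,\frac{u_m(t)}{m+\beta},\label{La}\\
\int_0^tu_m(s)K_0(s,t)\,ds&=\frac{u_m(t)}{m+\alpha},\label{Lb}\\
\int_0^tu_m(s)K_1(s,t)\,ds&=\sum_{j>m}\frac{u_j(t)}{j+\beta},\label{Lc}\\
\int_0^1u_m(t)\,\frac{(1-t)^{\alpha-1}}{t^\beta}\,dt
&=\frac{m!}{(\alpha)_{m}}\,\frac1{m+\alpha}.\label{Ld}
\end{align}
\end{subequations}
Integrate over $t_1$ by \eqref{La}, over $t_2,\ldots,t_{k-1}$ in turn by
\eqref{Lb} or \eqref{Lc}, and over $t_k$ by \eqref{Ld}. The $i$th letter $1$ of
the word opens the sum over $m_i$, with $m_i>m_{i-1}$ if $i>1$, and contributes
$1/(m_i+\beta)$. Each of the $k_i-1$ zeros after it contributes
$1/(m_i+\alpha)$. The first and last letters also contribute
$(\alpha)_{m_1}/m_1!$ and $m_n!/(\alpha)_{m_n}$. The result is $F(\bk)$.
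\end{proof}

From the right, the same four rules hold with $K_0$ and $K_1$ interchanged.

\begin{proposition}\label{right}
We have $I(\bk)=F(\bk')$.
\end{proposition}
\begin{proof}
Put $v_m(t)=\dfrac{(\beta)_{m+1}}{(\alpha)_m}(1-t)^{m+\alpha-1}$ for $m\ge0$.
Then
\begin{subequations}\label{R}
\begin{align}
\frac{(1-t)^{\alpha-1}}{t^\beta}
&=\sum_{m\ge0}\frac{(\alpha)_m}{m!}\,\frac{v_m(t)}{m+\beta},\label{Ra}\\
\int_s^1K_1(s,t)v_m(t)\,dt&=\frac{v_m(s)}{m+\alpha},\label{Rb}\\
\int_s^1K_0(s,t)v_m(t)\,dt&=\sum_{j>m}\frac{v_j(s)}{j+\beta},\label{Rc}\\
\int_0^1\frac{s^{\beta-1}}{(1-s)^\alpha}\int_s^1v_m(t)\,dt\,ds
&=\frac{m!}{(\alpha)_{m}}\,\frac1{m+\alpha}.\label{Rd}
\end{align}
\end{subequations}
Indeed, \eqref{Ra} is the binomial series of $t^{-\beta}$ in powers of $1-t$.
Formulas \eqref{Rb} and \eqref{Rd} follow from
\[
\int_s^1v_m(t)\,dt=\frac{(\beta)_{m+1}}{(\alpha)_{m+1}}(1-s)^{m+\alpha}
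\]
and \eqref{basic}. Formula \eqref{Rc} is the classical series of the incomplete
beta function. To check it, note that for $j\ge1$
\[
\frac{d}{dt}\,\frac{t^{1-x}v_j(t)}{j+\beta}
=t^{-x}v_j(t)\Bigl(1-\frac{j+\alpha-1}{(j+\beta)(1-t)}\Bigr)
=t^{-x}\bigl(v_j(t)-v_{j-1}(t)\bigr)
\]
and $v_j(1)=0$. Hence
$\int_s^1K_0(s,t)(v_{j-1}(t)-v_j(t))\,dt=v_j(s)/(j+\beta)$. Summing over
$m<j\le J$ gives \eqref{Rc}, because the remainder
$\int_s^1K_0(s,t)v_J(t)\,dt$ is at most $(1-s)^J/s$ and so tends to $0$.

Now expand the last factor of the integrand by \eqref{Ra}, integrate over
$t_k,\ldots,t_3$ in turn by \eqref{Rb} or \eqref{Rc}, and integrate over
$t_2,t_1$ by \eqref{Rd}. The kernels are met in the order
$K_{e_{k-1}},\ldots,K_{e_2}$, and $K_e$ acts on the $v_m$ exactly as $K_{1-e}$
acts on the $u_m$ in \eqref{L}. Thus we repeat the calculation of Proposition
\ref{left} for the word $(1,1-e_{k-1},\ldots,1-e_2,0)$, which is the word of
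$\bk'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $\alpha>0$. Substituting
$1/(m_i+\beta)=\sum_{l_i\ge0}x^{l_i}/(m_i+\alpha)^{l_i+1}$ into $F$ and using
the three propositions, we get
\[
\sum_{l\ge0}S_l(\bk;\alpha)x^l=I(\bk)=\sum_{l\ge0}S_l(\bk';\alpha)x^l<\infty
\qquad(0<x<\alpha).
\]
Comparison of coefficients proves the theorem for $\alpha>0$. The constant term
shows that $Z(\bk;\alpha)<\infty$ for every admissible $\bk$.

Each term of $Z(\bk;\alpha)$ is a positive constant divided by a product of
factors $j+\alpha$ with $j\ge0$. For $\mathrm{Re}\,\alpha\ge r>0$ the series is
therefore dominated termwise by $Z(\bk;r)$. Hence it converges absolutely and is
holomorphic in $\mathrm{Re}\,\alpha>0$, and the identity theorem completes the
proof.
\end{proof}

\begin{remark}
The connected sums of \cite{MO} appear if we integrate from both ends and stop
in the middle. The last integral is then
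\[
\int_0^1u_m(t)v_j(t)\,dt=\frac{\Gamma(\alpha)}{\Gamma(\beta)}\,
\frac{\Gamma(m+\beta+1)\Gamma(j+\beta+1)}{\Gamma(m+j+\alpha+\beta+1)},
\]
which is the connector of \cite{MO} together with its normalizing factor. The
transport relations of \cite{MO} say that the value does not depend on where we
stop, and its boundary relations, proved there by Gauss's theorem, identify this
value with $F(\bk)$ and $F(\bk')$. In the proof above the independence is
Tonelli's theorem, and the intermediate sums are never formed.
\end{remark}

\end{document}
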